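\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\amal}[1]{\ast_{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\cstar}{C^*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Full Amalgams by Generators and Relations]{Full Amalgams of Inverse
Semigroups and C$^*$-algebras by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donsig, Haataja, and Meakin proved that
$\cstar(S_1 \amal{U} S_2) \cong \cstar(S_1) \amal{\cstar(U)} \cstar(S_2)$
whenever $[S_1,S_2,U]$ is a full amalgam of inverse semigroups.
We deduce this, and its version for contracted algebras, from one observation:
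for any word $w$, the multiplication tables of the two factors reduce $ww^*$
to a single idempotent letter. The two algebras therefore have the same
generators and equivalent relations.
\end{abstract}
\maketitle

\section{Introduction}

An amalgamated free product is given by generators and relations, and so is
the $\cstar$-algebra of an inverse semigroup. This note compares the relations
to show that the two constructions commute for full amalgams.

For discrete groups, the isomorphism
$\cstar(G \amal{K} H) \cong \cstar(G) \amal{\cstar(K)} \cstar(H)$ goes back to
Brown~\cite{Brown}. Donsig, Haataja, and Meakin showed that it does not extend
to all inverse semigroups, but that
\[ \cstar(S_1 \amal{U} S_2) \cong \cstar(S_1) \amal{\cstar(U)} \cstar(S_2) \]
if every idempotent of $S_1$ and $S_2$ lies in $U$~\cite[Theorem~4]{DHM}.
Theirs is the only proof we know of in the literature. It attaches to a
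semilattice of projections $\sP$ a set $\PI(\sP)$ of partial isometries that
normalize $\sP$. This set is shown to be an inverse semigroup, by checking
closure and determining its idempotents, and the required homomorphism is
built by way of $\cstar(\PI(\sP))$.

In Section~\ref{S:amal}, we prove the theorem by showing that the extra
relations on the left-hand side are redundant. No auxiliary inverse semigroup
or $\cstar$-algebra is constructed, no idempotents have to be classified, and
there is no diagram to chase. The contracted case amounts to adding one
relation on each side. The later sections are not needed for this proof.
Section~\ref{S:alg} obtains the analogous theorem for complex
algebras~\cite[Theorem~2]{DHM} from the same calculation, and
Section~\ref{S:notfull} describes what happens without fullness.

The ingredients are familiar, and we claim only the shorter route to the
theorem. That both factors conjugate the common semilattice into itself is
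also the reason the argument of~\cite{DHM} works, and that paper checks
defining relations on words for another purpose, in its Proposition~7.
Comparing a presentation with and without the inverse semigroup identities is
a standard device; Ara, Buss, and Dalla Costa~\cite{ABD} use it for separated
graphs, where the two versions usually differ. The closest result about
semigroups is Howie's theorem that the free product of a full amalgam, formed
in the category of all semigroups, is inverse. We know this theorem through
its statement in~\cite[Section~2]{DHM}, and our calculation may well occur in
its original proof. We do not assume it, but recover it in Section~\ref{S:alg}.

We now fix notation and recall the standard constructions, none of which
involves fullness. General references are~\cite{Lawson} and~\cite{Petrich} for
inverse semigroups, and~\cite{Pedersen} for amalgams of $\cstar$-algebras.

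In each of our categories, the \textit{amalgamated free product}
$A_1 \amal{B} A_2$ is the pushout of the given morphisms $B \to A_j$. Thus
morphisms out of it correspond bijectively, by restriction, to pairs of
morphisms out of $A_1$ and $A_2$ that agree on $B$. We do not require
identity elements.

\subsection*{Inverse Semigroups}
We use the equational definition~\cite[Theorem~VIII.1.1]{Petrich}: an inverse
semigroup is a semigroup $S$ with an involution $s \mapsto s^{-1}$ in which
$ss^{-1}s=s$ for all $s$ and the elements $ss^{-1}$ commute with one another.
Its idempotents form a commutative subsemigroup $E(S)$ and are fixed by the
involution. If $s \in S$ and $e \in E(S)$, then $ss^{-1}$ and
$ses^{-1}=(se)(se)^{-1}$ are idempotents. Semigroup morphisms between inverse
semigroups preserve the involution.

An \textit{amalgam} $[S_1,S_2,U]$ consists of two inverse semigroups that
intersect in a common inverse subsemigroup $U$. It is \textit{full} if
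$E(S_1)=E(U)=E(S_2)$.

For any amalgam, let $W$ be the semigroup of non-empty words in the letters
$[s]$, for $s \in S_1 \cup S_2$, with the involution
$([s_1]\cdots[s_n])^* = [s_n^{-1}]\cdots[s_1^{-1}]$. The inverse semigroup
$S_1 \amal{U} S_2$ is the quotient of $W$ by the relations
\begin{align}
[s][t] &= [st] && (s,t \in S_1 \text{ or } s,t \in S_2), \label{eq:table}\\
ww^*w &= w && (w \in W), \label{eq:regular}\\
vv^*ww^* &= ww^*vv^* && (v,w \in W). \label{eq:commute}
\end{align}
Indeed, this set of relations is stable under $*$, so the quotient is an
inverse semigroup by definition. Two morphisms from $S_1$ and $S_2$ to an
inverse semigroup that agree on $U$ define a unique morphism on $W$, which
preserves the involution and so respects all three relations.

\subsection*{$\cstar$-Algebras}
A \textit{representation} of a semigroup with involution in a $\cstar$-algebra
$\sA$ is a map into $\sA$ that preserves products and the involution. For an
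inverse semigroup $S$, restriction to $S$ is a bijection from the
$*$-homomorphisms $\cstar(S) \to \sA$ to the representations of $S$ in $\sA$.
This property defines $\cstar(S)$; see~\cite[Section~1]{DP}. If $S$ has a zero,
the \textit{contracted} algebra $\cstar_0(S)$ is defined in the same way from
the representations that vanish at $0$. The maps $\cstar(U) \to \cstar(S_j)$,
and their contracted versions, are those induced by the inclusions.

Recall that if $x \in \sA$ and $xx^*$ is a projection, then $x$ is a partial
isometry, that is, $xx^*x=x$.

\section{Amalgams} \label{S:amal}

The contracted statement below presupposes that each $S_j$ has a zero. By
fullness, this is the zero of $U$, and by~\eqref{eq:table} it is also a zero
for $S_1 \amal{U} S_2$.

\begin{thm}[{\cite[Theorem~4]{DHM}}]\label{thm:main}
For every full amalgam $[S_1,S_2,U]$ of inverse semigroups,
\[ \cstar(S_1 \amal{U} S_2) \cong \cstar(S_1) \amal{\cstar(U)} \cstar(S_2). \]
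In the presence of a zero, also
\[ \cstar_0(S_1 \amal{U} S_2) \cong
   \cstar_0(S_1) \amal{\cstar_0(U)} \cstar_0(S_2). \]
Each isomorphism matches the two images of every $s \in S_1 \cup S_2$.
\end{thm}

\begin{proof}
A representation of $W$ that respects~\eqref{eq:table} is the same thing as a
pair of representations of $S_1$ and $S_2$ that agree on $U$. So
$\cstar(S_1) \amal{\cstar(U)} \cstar(S_2)$ is universal for the representations
of $W$ that respect~\eqref{eq:table}, while $\cstar(S_1 \amal{U} S_2)$ is
universal for those that respect \eqref{eq:table}--\eqref{eq:commute}. For the
contracted algebras, add to both descriptions the condition that $[0]$ be sent
to $0$. In either case, it suffices to show that a representation $\rho$
respecting~\eqref{eq:table} also respects \eqref{eq:regular}
and~\eqref{eq:commute}.

Put $E=E(U)$, a subset of both factors. By fullness, $ss^{-1}$ and $ses^{-1}$
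lie in $E$ whenever $s \in S_1 \cup S_2$ and $e \in E$. Hence, for
$w=[s_1]\cdots[s_n]$, applying~\eqref{eq:table} from the middle outwards reduces
\begin{equation}\label{eq:collapse}
ww^* = [s_1]\cdots
 \Bigl([s_{n-1}]\bigl([s_n][s_n^{-1}]\bigr)[s_{n-1}^{-1}]\Bigr)
 \cdots[s_1^{-1}]
\end{equation}
to a single letter $[e]$ with $e \in E$. The elements $\rho([e])$, for
$e \in E$, are commuting projections, and therefore so are the elements
$\rho(w)\rho(w)^*$. That they commute is~\eqref{eq:commute}. That they are
projections makes each $\rho(w)$ a partial isometry, which
is~\eqref{eq:regular}.
\end{proof}

\section{Amalgams of Complex Algebras} \label{S:alg}

Only the last sentence of the proof depends on operator theory. The following
well-known induction (compare~\cite[Section~3]{ABD}) can take its place.

\begin{lemma}\label{lemma:regular}
For any amalgam, the relations \eqref{eq:table} and~\eqref{eq:commute}
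imply~\eqref{eq:regular}.
\end{lemma}

\begin{proof}
For a single letter, \eqref{eq:regular} follows from~\eqref{eq:table}. Suppose
it holds for $v$, and let $w=[s]v$. Applying~\eqref{eq:commute} to the words
$v$ and $[s^{-1}]$ gives
\[ ww^*w = [s]\,vv^*\,[s^{-1}][s]\,v = [s][s^{-1}][s]\,vv^*v = [s]v = w.
\qedhere \]
\end{proof}

This yields Howie's theorem, together with~\cite[Theorem~2]{DHM}.

\begin{thm}\label{thm:alg}
If $[S_1,S_2,U]$ is full, then $S_1 \amal{U} S_2$ is also the amalgamated free
product in the category of all semigroups. Consequently, as complex algebras,
\[ \bC(S_1 \amal{U} S_2) \cong \bC S_1 \amal{\bC U} \bC S_2. \]
\end{thm}

\begin{proof}
Since $E(U)$ is commutative, the reduction of~\eqref{eq:collapse} shows that
\eqref{eq:table} implies~\eqref{eq:commute}. By Lemma~\ref{lemma:regular},
$S_1 \amal{U} S_2$ is then the quotient of $W$ by~\eqref{eq:table} alone. So
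two morphisms from $S_1$ and $S_2$ to any semigroup, if they agree on $U$,
extend uniquely to $S_1 \amal{U} S_2$. Taking the target to be the
multiplicative semigroup of a complex algebra, and extending linearly, gives
the second assertion.
\end{proof}

\section{Amalgams That Are Not Full} \label{S:notfull}

For a general amalgam, the relations~\eqref{eq:commute} account for the whole
difference between the two $\cstar$-algebras. In the language of~\cite{ABD},
one algebra is the tame quotient of the other.

\begin{prop}\label{prop:kernel}
Let $[S_1,S_2,U]$ be any amalgam of inverse semigroups. The canonical map
\[ \cstar(S_1) \amal{\cstar(U)} \cstar(S_2) \to \cstar(S_1 \amal{U} S_2) \]
is onto, and its kernel is the closed ideal generated by the commutators
$vv^*ww^*-ww^*vv^*$, where $v$ and $w$ run over the images of the words in $W$.
\end{prop}

\begin{proof}
The quotient by this ideal is universal for the representations of $W$ that
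respect \eqref{eq:table} and~\eqref{eq:commute}. By Lemma~\ref{lemma:regular},
so is $\cstar(S_1 \amal{U} S_2)$.
\end{proof}

In~\cite[Example~3]{DHM}, $U$ is full in neither factor. The kernel can be
non-zero even when $U$ is full in one of them.

\begin{example}
Let $S_1=\{1,g\}$ be the group of order two, let $S_2=\{1,e\}$ be a semilattice
with identity $1$, and let $U=\{1\}$. The reduction of~\eqref{eq:collapse}
breaks down for $w=[g][e]$, as $e \notin S_1$. The assignment
\[ \rho([1]) = \begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix}, \quad
   \rho([g]) = \frac{1}{\sqrt2}\begin{pmatrix} 1 & 1 \\ 1 & -1 \end{pmatrix},
   \quad
   \rho([e]) = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix} \]
respects~\eqref{eq:table}. However, every entry of $\rho(ww^*)$ is $1/2$, so
this matrix does not commute with $\rho([e][e]^*)=\rho([e])$. The map in
Proposition~\ref{prop:kernel} is therefore not injective.
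\end{example}

\begin{thebibliography}{9}

\bibitem{ABD}
P.~Ara, A.~Buss, and A.~Dalla Costa,
\textit{Inverse semigroups of separated graphs and associated algebras},
arXiv:2403.05295.

\bibitem{Brown}
L.~G. Brown,
\textit{Ext of certain free product $C^*$-algebras},
J. Operator Theory \textbf{6} (1981), 135--141.

\bibitem{DHM}
A.~P. Donsig, S.~P. Haataja, and J.~C. Meakin,
\textit{Amalgams of inverse semigroups and $C^*$-algebras},
Indiana Univ. Math. J. \textbf{60} (2011), 1059--1076.
Results are numbered as in arXiv:1007.1192.

\bibitem{DP}
J.~Duncan and A.~L.~T. Paterson,
\textit{$C^*$-algebras of inverse semigroups},
Proc. Edinburgh Math. Soc. \textbf{28} (1985), 41--58.

\bibitem{Lawson}
M.~V. Lawson,
\textit{Inverse Semigroups: The Theory of Partial Symmetries},
World Scientific, 1998.

\bibitem{Pedersen}
G.~K. Pedersen,
\textit{Pullback and pushout constructions in $C^*$-algebra theory},
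J. Funct. Anal. \textbf{167} (1999), 243--344.

\bibitem{Petrich}
M.~Petrich,
\textit{Inverse Semigroups},
Wiley, New York, 1984.

\end{thebibliography}

\end{document}
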